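\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notationdefinition}[lem]{Definition/Notation}
\newtheorem{disc}[lem]{Remark}
\newtheorem{para}[lem]{}

\newcommand{\D}{\mathcal{D}}
\newcommand{\cata}{\mathcal{A}}
\newcommand{\catac}{\mathcal{A}_C}
\newcommand{\catbc}{\mathcal{B}_C}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\gcdim}{\mathrm{G}_C\text{-}\!\dim}
\newcommand{\cidim}{\mathrm{CI}\text{-}\!\dim}
\newcommand{\cifd}{\mathrm{CI}\text{-}\!\fd}
\newcommand{\ciid}{\mathrm{CI}\text{-}\!\id}
\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\HH}{\operatorname{H}}
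\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\comp}[1]{\widehat{#1}}
\newcommand{\from}{\leftarrow}
\newcommand{\vf}{\varphi}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Composition without lifting]{Complete intersection dimension and composition of local homomorphisms, without lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Auslander classes, Bass classes, complete intersection dimension,
Gorenstein dimension, Koszul complexes, semidualizing complexes}
\subjclass[2020]{13B10, 13D05, 13D07, 13D09}

\begin{abstract}
Let $\vf\colon R\to S$ be a local homomorphism of finite Gorenstein dimension.
A theorem of Sather-Wagstaff says that $\psi\circ\vf$ again has finite Gorenstein
dimension whenever $\psi\colon S\to T$ has finite complete intersection dimension.
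The original proof lifts semidualizing complexes along deformations of complete rings.

We give a short proof that lifts nothing. It applies the degree filtration of a
Koszul complex twice. The same argument places every complex of finite complete
intersection flat dimension in every Auslander class. Its dual places every complex of
finite complete intersection injective dimension in every Bass class, which answers a
question of Sather-Wagstaff.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative noetherian local ring. Two refinements of projective dimension
over $R$ concern us here: the Gorenstein dimension of Auslander and Bridger~\cite{AB}
and the complete intersection dimension of Avramov, Gasharov and Peeva~\cite{AGP}.
The first was carried over to local homomorphisms by Avramov and Foxby~\cite{AF97},
and the second by Blanco and Majadas~\cite{BM}.
Sections~\ref{sec1} and~\ref{sec2} recall the definitions.

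Avramov and Foxby raised the question of whether finiteness of Gorenstein dimension
survives composition. Sather-Wagstaff~\cite{SW} obtained the partial answer below, and
the purpose of this note is to simplify its proof. We treat the most general
form~\cite[(6.2)]{SW}, which involves a semidualizing $R$-complex and a homologically
finite $T$-complex; see Theorem~\ref{compose}.

\begin{intthm} \label{thmA}
A composition of local homomorphisms $R\xrightarrow{\vf}S\xrightarrow{\psi}T$ has finite
Gorenstein dimension, provided that the Gorenstein dimension of $\vf$ and the complete
intersection dimension of $\psi$ are finite.
\end{intthm}

In~\cite{SW} this is deduced from the next result, which is~\cite[(5.1.a), (5.1.c)]{SW}.
We recover it in~\ref{proofB}.

\begin{intthm} \label{thmB}
For each semidualizing $R$-complex $C$, the Auslander class $\catac(R)$ contains every
homologically bounded complex $M$ with $\cifd_R(M)<\infty$. If such an $M$ is
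homologically finite, then it is also $C$-reflexive.
\end{intthm}

The only earlier proof of these theorems that we know is the one in~\cite{SW}.
It first arranges a quasi-deformation $R\to R'\from Q$ with $Q$ complete.
It then invokes a theorem of Frankild and Sather-Wagstaff~\cite[(4.2)]{FSW} to lift
$R'\otimes_RC$ to a semidualizing $Q$-complex. This is the substantial step. It belongs
to the lifting theory of Auslander, Ding and Solberg~\cite{ADS} and Yoshino~\cite{Y},
in which a lift is obtained as the limit of infinitely many successive corrections.
Finally, Theorem~\ref{thmA} is reduced to the case of surjections by means of a diagram
of three compatible Cohen factorizations.

We use neither the lifting theorem nor that diagram. Instead we prove the following
relative statement directly, in~\ref{proofC}. Theorems~\ref{thmA} and~\ref{thmB} follow
in a few lines from it and the standard description of Gorenstein dimension by
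Auslander classes.

\begin{intthm} \label{thmC}
Let $R\to S$ be a local homomorphism and $C$ a homologically finite $R$-complex such that
$S\in\catac(R)$. Then $\catac(R)$ contains every homologically bounded $S$-complex $M$
with $\cifd_S(M)<\infty$.
\end{intthm}

The proof rests on one observation, Lemma~\ref{filt}: if $S$ is the quotient of $Q$ by a
regular sequence, then for each $S$-complex $X$ the complex $S\lotimes_QX$ has a finite
filtration by shifts of copies of $X$. Membership in an Auslander class consists of two
conditions. Taking $X=S\lotimes_RC$ gives the first, and taking $X=M$ gives the second.
The ring $Q$ need not be complete.

The ingredients have antecedents. For modules, the filtration underlies the
quasi-projective dimension of Gheibi, Jorgensen and Takahashi~\cite{GJT}.
Matsui~\cite[\S 2]{M} studies filtrations of this shape for complexes, and the comparison
of extreme homological degrees that we use also appears there. Studying a complex through
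a perfect complex built from it is the method of Dwyer, Greenlees and Iyengar~\cite{DGI},
which Bergh~\cite{B} applied to complete intersection dimension. The splitting in
Lemma~\ref{filt}\eqref{filtb} is a form of weak liftability~\cite{ADS,Y}; Nasseh, Ono and
Yoshino~\cite{NOY} prove such splittings for DG modules without positive self-extensions
over much more general extensions of DG algebras. Our contribution is to show that these
elementary devices can replace the lifting theorem. We prove all that we need of them.

Completing $Q$ can destroy finiteness of injective dimension. For this reason the Bass
class analogue of Theorem~\ref{thmB} is obtained in~\cite[(5.2)]{SW} only when $M$ is
homologically finite or has finite \emph{upper} complete intersection injective
dimension. Dey, Ferraro and Gheibi~\cite{DFG} recently showed that the latter condition
is strictly stronger than $\ciid_R(M)<\infty$. Since our argument leaves $Q$ alone, it
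removes the restriction and answers the first question of~\cite[(5.3)]{SW};
see~\ref{proofD}.

\begin{intthm} \label{thmD}
For each semidualizing $R$-complex $C$, the Bass class $\catbc(R)$ contains every
homologically bounded complex $M$ with $\ciid_R(M)<\infty$.
\end{intthm}

The first two sections contain only standard material, and an expert can begin with
Section~\ref{sec3}. No result of~\cite{SW} is used.

\section{Complexes and Foxby Classes} \label{sec1}

Throughout, rings are commutative, noetherian and local, and ring homomorphisms are local.

\begin{notationdefinition}
Complexes have homological grading, $\shift$ is the shift, and $\simeq$ denotes
isomorphism in the derived category $\D(R)$. We write $\sup(X)$ and $\inf(X)$ for the
supremum and infimum of $\{n\mid\HH_n(X)\neq0\}$; thus $X\simeq0$ exactly when
$\sup(X)=-\infty$, and exactly when $\inf(X)=\infty$. We call $X$
\emph{homologically bounded} if this set is finite, and \emph{homologically finite} if in
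addition each $\HH_n(X)$ is finitely generated. The condition $\fd_R(X)<\infty$,
respectively $\id_R(X)<\infty$, means that $X$ is isomorphic in $\D(R)$ to a bounded
complex of flat, respectively injective, modules.
\end{notationdefinition}

\begin{notationdefinition} \label{foxby}
Let $C$ be a homologically finite $R$-complex. Choose a complex $P\simeq C$ of finitely
generated free modules with $P_i=0$ for $i\ll0$. For an $R$-complex $X$, form the mapping
cones of the unit and counit of Hom-tensor adjunction:
\begin{align*}
\Gamma(X)&=\cone\bigl(X\to\Hom_R(P,P\otimes_RX)\bigr),\\
\Xi(X)&=\cone\bigl(P\otimes_R\Hom_R(P,X)\to X\bigr).
\end{align*}
The functors $\Gamma$ and $\Xi$ are additive, commute with $\shift$, and preserve
quasiisomorphisms and short exact sequences of complexes, because $P\otimes_R-$ and
$\Hom_R(P,-)$ have these properties.

A homologically bounded complex $X$ is in the \emph{Auslander class} $\catac(R)$ if
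$C\lotimes_RX$ is homologically bounded and $\Gamma(X)\simeq0$. It is in the
\emph{Bass class} $\catbc(R)$ if $\rhom_R(C,X)$ is homologically bounded and
$\Xi(X)\simeq0$. Neither class depends on the choice of $P$.

The complex $C$ is \emph{semidualizing} if $R\in\catac(R)$, that is, if the homothety
$R\to\rhom_R(C,C)$ is an isomorphism. For such $C$ these are the usual classes
of~\cite{AF97,C}. A semidualizing complex of finite injective dimension is
\emph{dualizing}.
\end{notationdefinition}

\begin{disc} \label{onesided}
Let $X$ be homologically bounded. Since $P_i=0$ for $i\ll0$, we have
$\sup(\Gamma(X))<\infty$ when $C\lotimes_RX$ is homologically bounded, and
$\inf(\Xi(X))>-\infty$ when $\rhom_R(C,X)$ is homologically bounded.
\end{disc}

The following change-of-rings properties are well known; compare~\cite[\S 5]{C}.

\begin{lem} \label{change}
Let $R\to S$ be a homomorphism, $C$ a homologically finite $R$-complex, and $X$ a
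homologically bounded $S$-complex.
\begin{enumerate}[\quad\rm(a)]
\item \label{changea}
If $S\in\catac(R)$ and $\fd_S(X)<\infty$, then $X\in\catac(R)$.
\item \label{changeb}
If $S\to S'$ is flat, then $X\in\catac(R)$ if and only if $S'\otimes_SX\in\catac(R)$.
\item \label{changec}
One has $X\in\catac(R)$ if and only if $X\in\cata_{S\lotimes_RC}(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a bounded complex of flat $S$-modules. For a bounded $S$-complex $Z$, the
natural map
\[
\Hom_R(P,Z)\otimes_SF\to\Hom_R(P,Z\otimes_SF)
\]
is bijective, as each degree involves only finitely many of the finite free modules
$P_i$. Both sides preserve quasiisomorphisms in $Z$, so the map is a quasiisomorphism for
all homologically bounded $Z$. Hence
\[
\Gamma(Y)\otimes_SF\simeq\Gamma(Y\otimes_SF)
\]
for each $S$-complex $Y$ with $P\otimes_RY$ homologically bounded, and then
$P\otimes_RY\otimes_SF$ is homologically bounded too.

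For~\eqref{changea}, take $Y=S$ and $F\simeq X$. For~\eqref{changeb}, take $Y=X$ and
$F=S'$, and note that $S'\otimes_S-$ detects homological boundedness and exactness by
faithful flatness. Part~\eqref{changec} follows from the isomorphisms
$(S\otimes_RP)\otimes_S-\cong P\otimes_R-$ and $\Hom_S(S\otimes_RP,-)\cong\Hom_R(P,-)$,
which identify the two units.
\end{proof}

In particular, a flat base change of a semidualizing complex is semidualizing.

\section{Homological Dimensions over Local Homomorphisms} \label{sec2}

Only the finiteness of the various dimensions matters to us, so only that is defined.

\begin{defn}
A \emph{quasi-deformation} $R\to R'\from Q$ consists of a flat homomorphism $R\to R'$ and
a surjection $Q\to R'$ whose kernel is generated by a $Q$-regular sequence. Let $M$ be a
homologically bounded $R$-complex. We write $\cifd_R(M)<\infty$ if
$\fd_Q(R'\otimes_RM)<\infty$ for some quasi-deformation, and $\ciid_R(M)<\infty$ if
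$\id_Q(R'\otimes_RM)<\infty$ for some quasi-deformation. For homologically finite
complexes flat and projective dimension agree, and the first condition is also written
$\cidim_R(M)<\infty$.
\end{defn}

\begin{defn}
For a semidualizing $R$-complex $C$, a homologically finite $R$-complex $M$ is called
\emph{$C$-reflexive} when $\rhom_R(M,C)$ has bounded homology and the natural morphism
$M\to\rhom_R(\rhom_R(M,C),C)$ is invertible.
\end{defn}

\begin{defn}
Let $\vf\colon R\to S$ be a homomorphism. A \emph{Cohen factorization} for $\vf$ is a
factorization $R\to R'\to\comp S$ of the induced map to the completion $\comp S$, where
$R'$ is complete, the first map is flat with regular closed fibre, and the second is
onto. One always exists by~\cite[(1.1)]{AFH}. The first map extends uniquely to a
homomorphism $\comp R\to R'$, which has the same closed fibre and is flat
by~\cite[(22.4)]{Mat}.

Let $M$ be a homologically finite $S$-complex and $C$ a semidualizing $R$-complex.
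We write $\gcdim_\vf(M)<\infty$ if the $R'$-complex $\comp S\otimes_SM$ is
$(R'\otimes_RC)$-reflexive for some Cohen factorization. We write $\cidim_\vf(M)<\infty$
if $\cidim_{R'}(\comp S\otimes_SM)<\infty$ for some Cohen factorization. The case $M=S$
defines the conditions $\gcdim(\vf)<\infty$ and $\cidim(\vf)<\infty$. When $C=R$, the
former says that $\vf$ has \emph{finite Gorenstein dimension}.
\end{defn}

\begin{disc} \label{duality}
We quote three standard facts from duality theory.
\begin{enumerate}[\quad\rm(a)]
\item \label{dualitya}
Every complete local ring has a dualizing complex~\cite[(V.10.4)]{H}.
\item \label{dualityb}
If $D$ is dualizing for $R$ and $R\to R'$ is flat with Gorenstein closed fibre, then
$R'\otimes_RD$ is dualizing for $R'$; see~\cite[(4.2), (5.1)]{AF92}.
\item \label{dualityc}
If $D$ is dualizing and $C$ is semidualizing for $R$, then a homologically finite
$R$-complex is $C$-reflexive if and only if it lies in $\cata_{\rhom_R(C,D)}(R)$;
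see~\cite[(4.7)]{C}.
\end{enumerate}
\end{disc}

These facts serve only to translate Gorenstein dimension into the language of Auslander
classes. For $C=R$ the translation goes back to~\cite{AF97} and~\cite[(3.6)]{ISW}, and
the general case is recorded in~\cite[(2.2.3)]{SW}.

\begin{lem} \label{translate}
Let $C$ be a semidualizing $R$-complex and $D$ a dualizing $\comp R$-complex, and put
$C^\dagger=\rhom_{\comp R}(\comp R\otimes_RC,D)$. For every homomorphism
$\vf\colon R\to S$ and every homologically finite $S$-complex $M$, one has
\[
\gcdim_\vf(M)<\infty\iff\comp S\otimes_SM\in\cata_{C^\dagger}(\comp R).
\]
Moreover, the condition on the left can be tested on any Cohen factorization.
\end{lem}

\begin{proof}
Let $R\to R'\to\comp S$ be any Cohen factorization. By
Remark~\ref{duality}\eqref{dualityb} the complex $D'=R'\otimes_{\comp R}D$ is dualizing
for $R'$, and flat base change gives
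$\rhom_{R'}(R'\otimes_RC,D')\simeq R'\otimes_{\comp R}C^\dagger$.
Remark~\ref{duality}\eqref{dualityc} now shows that $\comp S\otimes_SM$ is
$(R'\otimes_RC)$-reflexive if and only if it lies in
$\cata_{R'\otimes_{\comp R}C^\dagger}(R')$. By Lemma~\ref{change}\eqref{changec}, this
means that it lies in $\cata_{C^\dagger}(\comp R)$.
\end{proof}

\section{Structure of Base Change Along a Deformation} \label{sec3}

Recall that a DG module over a DG algebra $K$ is \emph{semifree} if it is the union of a
chain $0=F(0)\subseteq F(1)\subseteq\cdots$ of DG submodules whose successive quotients
are direct sums of shifts of $K$. Every DG module receives a quasiisomorphism from a
semifree one $F$, and $-\otimes_KF$ is exact and preserves quasiisomorphisms;
see~\cite[\S 6]{FHT}. In the next lemma, $S$ acts on $S\lotimes_QX$ through the left-hand
factor.

\begin{lem} \label{filt}
Let $S=Q/(\x)$, where $\x$ is a $Q$-regular sequence of length $c$, and let $X$ be an
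$S$-complex.
\begin{enumerate}[\quad\rm(a)]
\item \label{filta}
There is an $S$-complex $L\simeq S\lotimes_QX$ with subcomplexes
\[
L=L^0\supseteq L^1\supseteq\cdots\supseteq L^{c+1}=0
\quad\text{such that}\quad
L^i/L^{i+1}\simeq\shift^iX^{\binom ci}\text{ in $\D(S)$.}
\]
\item \label{filtb}
If $\Hom_{\D(S)}(X,\shift^nX)=0$ for all $n\geq2$, then $X$ is a direct summand of
$S\lotimes_QX$ in $\D(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{filta}
Let $K$ be the Koszul DG algebra on $\x$ over $Q$. The augmentation $\pi\colon K\to S$ is
a quasiisomorphism and makes $X$ a DG $K$-module. Choose a quasiisomorphism $F\to X$ with
$F$ semifree over $K$. It factors through the quasiisomorphism
$\pi\otimes_KF\colon F\to S\otimes_KF$, so $S\otimes_KF\simeq X$ in $\D(S)$.

As $K$ is a bounded complex of free $Q$-modules, $F$ is also semifree over $Q$. Thus
$S\lotimes_QX$ is represented by
\[
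L=S\otimes_QF=\Lambda\otimes_KF,\qquad\text{where }\Lambda=S\otimes_QK.
\]
Since $\x S=0$, the DG algebra $\Lambda$ is an exterior algebra over $S$ with zero
differential. Each $\Lambda_{\geq i}$ is therefore a DG ideal, and
$\Lambda_{\geq i}/\Lambda_{\geq i+1}\cong\shift^iS^{\binom ci}$, with $K$ acting through
$\pi$. The subcomplexes $L^i=\Lambda_{\geq i}\otimes_KF$ then satisfy
$L^i/L^{i+1}\cong\shift^i(S\otimes_KF)^{\binom ci}\simeq\shift^iX^{\binom ci}$.

\eqref{filtb}
Part~\eqref{filta} gives an exact triangle $L^1\to L\to X\to\shift L^1$, and a finite
filtration of $\shift L^1$ whose subquotients are finite sums of complexes $\shift^nX$
with $n\geq2$. Hence $\Hom_{\D(S)}(X,\shift L^1)=0$, and the triangle splits.
\end{proof}

\section{Membership in Foxby Classes} \label{sec4}

We come to the main argument.

\begin{para} \label{proofC}
\emph{Proof of Theorem~\ref{thmC}.}
Choose a quasi-deformation $S\to S'\from Q$ with $\fd_Q(S'\otimes_SM)<\infty$. By
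Lemma~\ref{change}\eqref{changeb} we have $S'\in\catac(R)$, and it suffices to show
$S'\otimes_SM\in\catac(R)$. So we may assume that $S=Q/(\x)$ for a $Q$-regular sequence
$\x$ of length $c$, and that $\fd_Q(M)<\infty$.

\textbf{Step 1.} \emph{The complex $C\lotimes_RM$ is homologically bounded.}
Set $B=S\lotimes_RC$. The hypothesis $S\in\catac(R)$ says that $B$ is homologically
bounded and that
\[
\rhom_S(B,B)\simeq\rhom_R(C,C\lotimes_RS)\simeq S.
\]
Thus $\Hom_{\D(S)}(B,\shift^nB)=0$ for $n\neq0$, and $B$ is a direct summand of
$S\lotimes_QB$ by Lemma~\ref{filt}\eqref{filtb}. Consequently
$C\lotimes_RM\simeq M\lotimes_SB$ is a direct summand of
\[
M\lotimes_S(S\lotimes_QB)\simeq M\lotimes_QB,
\]
which is homologically bounded because $\fd_Q(M)<\infty$.

\textbf{Step 2.} \emph{One has $\Gamma(M)\simeq0$.}
Put $s=\sup(\Gamma(M))$; then $s<\infty$ by Step~1 and Remark~\ref{onesided}. Take
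$L\simeq S\lotimes_QM$, filtered as in Lemma~\ref{filt}\eqref{filta}. Since
$\fd_S(L)<\infty$, Lemma~\ref{change}\eqref{changea} gives $\Gamma(L)\simeq0$. Applying
$\Gamma$ to the exact sequence $0\to L^c\to L\to L/L^c\to0$, we get
\[
\Gamma(L/L^c)\simeq\shift\Gamma(L^c)\simeq\shift^{c+1}\Gamma(M).
\]
On the other hand, $\Gamma(L/L^c)$ has a finite filtration whose subquotients are finite
sums of complexes $\shift^i\Gamma(M)$ with $i\leq c-1$. Therefore
\[
s+c+1=\sup(\Gamma(L/L^c))\leq s+c-1.
\]
This forces $s=-\infty$, that is, $\Gamma(M)\simeq0$. \qed
\end{para}

The dual argument follows. It is not needed for Theorems~\ref{thmA} and~\ref{thmB}.

\begin{para} \label{proofD}
\emph{Proof of Theorem~\ref{thmD}.}
Choose a quasi-deformation $R\to R'\from Q$ with $\id_Q(R'\otimes_RM)<\infty$. We may take
$M$ to be a bounded complex, and then
\[
R'\otimes_R\Hom_R(P,M)\cong\Hom_{R'}(R'\otimes_RP,R'\otimes_RM),
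\]
compatibly with the counits. By faithful flatness it suffices to show that $R'\otimes_RM$
is in the Bass class of the semidualizing $R'$-complex $R'\otimes_RC$. So we may assume
that $R=Q/(\x)$ for a $Q$-regular sequence $\x$ of length $c$, and that
$\id_Q(M)<\infty$.

By Lemma~\ref{filt}\eqref{filtb}, the complex $C$ is a direct summand of $R\lotimes_QC$.
Hence $\rhom_R(C,M)$ is a direct summand of $\rhom_R(R\lotimes_QC,M)\simeq\rhom_Q(C,M)$,
and so it is homologically bounded. Remark~\ref{onesided} gives $t=\inf(\Xi(M))>-\infty$.

Take $L\simeq R\lotimes_QM$, filtered as in Lemma~\ref{filt}\eqref{filta}. As $R$ has a
finite free resolution over $Q$ and $\rhom_Q(R,Q)\simeq\shift^{-c}R$, there are
isomorphisms in $\D(R)$
\[
L\simeq\shift^c\rhom_Q(R,Q)\lotimes_QM\simeq\shift^c\rhom_Q(R,M).
\]
Thus $\id_R(L)<\infty$. Complexes of finite injective dimension lie in $\catbc(R)$
by~\cite[(4.4)]{C}, so $\Xi(L)\simeq0$. It follows that
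$\Xi(M)\simeq\Xi(L/L^1)\simeq\shift\Xi(L^1)$. The last complex has a finite filtration
whose subquotients are finite sums of complexes $\shift^n\Xi(M)$ with $n\geq2$. Therefore
$t\geq t+2$, so $t=\infty$ and $\Xi(M)\simeq0$. \qed
\end{para}

\section{Compositions of Local Homomorphisms} \label{sec5}

Taking $C=R$ and $M=T$ below gives Theorem~\ref{thmA}.

\begin{thm} \label{compose}
Consider local homomorphisms $R\xrightarrow{\vf}S\xrightarrow{\psi}T$, a semidualizing
$R$-complex $C$ with $\gcdim(\vf)<\infty$, and a homologically finite $T$-complex $M$ with
$\cidim_\psi(M)<\infty$. Then $\gcdim_{\psi\circ\vf}(M)<\infty$.
\end{thm}

\begin{proof}
Let $C^\dagger$ be as in Lemma~\ref{translate}; that lemma gives
$\comp S\in\cata_{C^\dagger}(\comp R)$. Choose a Cohen factorization $S\to S'\to\comp T$
for $\psi$ with $\cidim_{S'}(\comp T\otimes_TM)<\infty$. Since $\comp S\to S'$ is flat,
Lemma~\ref{change}\eqref{changeb} gives $S'\in\cata_{C^\dagger}(\comp R)$.
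Theorem~\ref{thmC}, applied to $\comp R\to S'$ and $C^\dagger$, now yields
\[
\comp T\otimes_TM\in\cata_{C^\dagger}(\comp R).
\]
Here $\comp R$ acts through $\comp R\to\comp S\to S'\to\comp T$, which is the completion
of $\psi\circ\vf$. So $\gcdim_{\psi\circ\vf}(M)<\infty$ by Lemma~\ref{translate}.
\end{proof}

\begin{para} \label{proofB}
\emph{Proof of Theorem~\ref{thmB}.}
The first assertion is Theorem~\ref{thmC} for the identity map $\iota$ of $R$.

For the second, let $M$ be homologically finite, and let $R\to R'\from Q$ be a
quasi-deformation with $\fd_Q(R'\otimes_RM)<\infty$. Then
$\comp R\to\comp{R'}\from\comp Q$ is a quasi-deformation, and
$\comp{R'}\otimes_RM\cong\comp Q\otimes_Q(R'\otimes_RM)$ has finite flat dimension over
$\comp Q$. The Cohen factorization $R\to\comp R\xrightarrow{=}\comp R$ thus shows
$\cidim_\iota(M)<\infty$. It also shows $\gcdim(\iota)<\infty$, because $\comp R$ is
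$(\comp R\otimes_RC)$-reflexive. By Theorem~\ref{compose} and the last sentence of
Lemma~\ref{translate}, the complex $\comp R\otimes_RM$ is $(\comp R\otimes_RC)$-reflexive.
Since $\comp R\otimes_R-$ is faithfully exact and commutes with $\rhom$ of homologically
finite complexes, $M$ is $C$-reflexive. \qed
\end{para}

\end{document}
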